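\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof}~~}{\unskip\nobreak\hfill$\Box$\par\bigskip}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\be}{{\bf e}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cN}{{\cal N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Chaplygin's Sphere:\\ the Point of Contact and the Physical Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf\large Abstract}\end{center}

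Duistermaat \cite{D} proved that the rotational motion of Chaplygin's sphere becomes quasi-periodic on two-dimensional tori once the time is reparametrized. He asked whether secular terms and small denominators really affect the point of contact $p$. We determine exactly the tori on which his theorem extends to the point of contact, and those on which it holds in the physical time $t$. The results cover every regular torus, for every sphere with three distinct moments of inertia and every nonvertical moment. There is no smallness, genericity or Diophantine assumption.

In Sections \ref{s1} and \ref{s2} we attach to each torus an explicit velocity $w$, a rotation number $\alpha$, a parity class $k^*\in(\Z/2\Z)^2$ and a number $\sigma>0$. If $\alpha=l/q$ in lowest terms, then the closed orbits never all have the same period, and $p(t)-tw$ has secular terms precisely when $(l,q)\equiv k^*$. Theorem \ref{res} also identifies the orbits on which these terms vanish. If $\alpha$ is irrational, with convergents $l_n/q_n$, then $p(t)-tw$ is bounded if and only if
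\[
\sum_{(l_n,q_n)\equiv k^*} q_{n+1}\,q_n^{-1/2}\,e^{-\sigma q_n}<\infty .
\]
If even the sum of the squares diverges, then the motion in the frame with velocity $w$ is ergodic, and for a nonhorizontal moment almost every curve $p(t)-tw$ is dense in the plane. See Theorem \ref{point}, which also gives the growth exponent of every orbit. A similar series decides whether the reparametrization of the time can be dropped, and with what regularity (Theorem \ref{time}). All the cases occur, for every sphere and every nonvertical moment.

The main step is in Section \ref{s3}. We write the Fourier coefficients near the resonant direction as integrals of positive functions, so that none vanishes except by symmetry, and the size of each is known up to a bounded factor. In Section \ref{s7} we prove Duistermaat's conjecture on the drift for a vertical moment, with no exceptional energies. Earlier work is discussed in the last subsection of each section.

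\section{An Adapted Frame}\label{s1}

\subsection{The Equations of Motion}
The sphere has radius $r$ and principal moments of inertia $0<I_1<I_2<I_3$. Let $\rho$ be its mass times $r^2$, and let $J=\operatorname{diag}(J_i)$ with $J_i=1/(I_i+\rho)$. Thus $0<J_3<J_2<J_1<1/\rho$. We write $A\in\operatorname{SO}(3)$ for the attitude, $\omega$ for the angular velocity in the body, and $e_3$ for the vertical unit vector. The moment $j$ of the momentum about the point of contact is constant, and so is the kinetic energy $T$. Put
\[
u=A^{-1}e_3,\quad v=A^{-1}j,\quad z=(1/\rho-\ip{u}{Ju})^{1/2}>0,\quad \zeta=-\ip{u}{Jv}/z .
\]
By \cite[Section 3]{D}, the motion for given $j$ is described by
\begin{equation}\label{eom}
\dot A\,y=A(\omega\times y),\quad z\,\omega=J(zv-\zeta u),\quad \dot p=r\,(A\omega)\times e_3,\quad 2T=\ip{v}{Jv}+\zeta^2 .
\end{equation}
Until Section \ref{s7} we assume that $j_h:=\|e_3\times j\|>0$. We parametrize the energy by $b\in(0,1/\rho)$, through the increasing function
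\[
2T=b\,\|j\|^2+\rho\,b^2j_3^2/(1-\rho\,b).
\]
The critical energies found in \cite[Subsection 4.2]{D} correspond to $b=J_1,J_2,J_3$. The nonempty regular levels are therefore those with $J_3<b<J_1$ and $b\ne J_2$. Let $M\subset\operatorname{SO}(3)$ be a connected component of such a level. It is a compact analytic surface.

\subsection{The Frame}
On the plane spanned by $e_3$ and $j$, let $Z$ be the linear form, depending on $A$, with $Z(e_3)=z$ and $Z(j)=\zeta$. Let $G$ be the constant quadratic form with matrix $\operatorname{diag}(1/\rho,\,2T)$ in the basis $e_3,j$. On $M$ we have
\begin{equation}\label{G}
\ip{A^{-1}y}{JA^{-1}y}+Z(y)^2=G(y)
\end{equation}
for all $y$ in this plane. The eigenvalues of $G$ for the Euclidean inner product are the roots of $(1/\rho-\mu)(2T-\mu\|j\|^2)-\mu^2j_3^2$. They are $b$ and
\[
c:=2T/(\rho\,b\,j_h^2).
\]
Substituting $\mu=1/\rho$ we see that $c\ge1/\rho$, with equality if and only if $j_3=0$.

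Put $N=e_3\times j/j_h$ and $H=N\times e_3$, so that $H$ is the direction of the horizontal part of $j$. Choose unit eigenvectors $E_c,E_b$ of $G$ such that $E_c\times E_b=N$ and
\[
e_3=\cos\vartheta\,E_c+\sin\vartheta\,E_b,\qquad \cos\vartheta>0 .
\]
Since $1/\rho=c\cos^2\vartheta+b\sin^2\vartheta$, this is possible, and $\sin\vartheta=0$ if and only if $j_3=0$. Let $\be,\bff,\bn$ be the images of $E_c,E_b,N$ under $A^{-1}$, and let $z_c=Z(E_c)$, $z_b=Z(E_b)$. Then (\ref{G}) reads
\begin{equation}\label{Jef}
\ip{J\be}{\be}=c-z_c^2,\qquad \ip{J\be}{\bff}=-z_cz_b,\qquad \ip{J\bff}{\bff}=b-z_b^2 .
\end{equation}

We introduce the time $s$ by $dt/ds=z/j_h$ and denote $d/ds$ by a prime. Because $zv-\zeta u=j_h(z_c\bff-z_b\be)$, the angular velocity with respect to $s$ is
\begin{equation}\label{varpi}
\varpi=J(z_c\bff-z_b\be)=-c\,z_b\,\be+b\,z_c\,\bff+g\,\bn,\qquad g:=z_c\ip{J\bff}{\bn}-z_b\ip{J\be}{\bn}.
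\end{equation}
Hence $p'=r\,(gH-(c\,z_b\sin\vartheta+b\,z_c\cos\vartheta)N)$. We have proved:

\begin{lemma}\label{quad}
Let $w:=r\,b\;j\times e_3$ and $\widetilde p(t):=p(t)-p(0)-t\,w$. Then
\[
j_h\,t'=z=z_c\cos\vartheta+z_b\sin\vartheta,\qquad
\widetilde p\,'=r\,\bigl(g\,H-(c-b)\sin\vartheta\;z_b\,N\bigr).
\]
\end{lemma}

\subsection{Duistermaat and Others}
Up to a constant factor, $s$ is the time of \cite[Corollary 8.4]{D}. Diagonalizing $G$ is a form of Chaplygin's reduction to a horizontal moment, cf.\ \cite{C} and \cite[Subsection 9.2]{D}.

\section{Angle Coordinates}\label{s2}

\subsection{Separation of the Variables}
Let $\mu_1\le\mu_2$ be the eigenvalues of the quadratic form $J$ restricted to $\bn^\perp$, and put $\chi(\mu)=(\mu-\mu_1)(\mu-\mu_2)$. From (\ref{Jef}), and from the adjugate of $\mu-J$, we get
\begin{equation}\label{squares}
z_c^2=\frac{\chi(c)}{c-b},\qquad z_b^2=\frac{-\chi(b)}{c-b},\qquad
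\bn_i^2=\frac{\chi(J_i)}{\prod_{k\ne i}(J_i-J_k)} .
\end{equation}
Let $a_1<\dots<a_5$ be the numbers $J_1,J_2,J_3,b,c$ in increasing order. Thus $\{a_2,a_3\}=\{J_2,b\}$ and $a_5=c$. Interlacing of eigenvalues, together with $\chi(b)\le0$, gives $\mu_1\in[a_1,a_2]$ and $\mu_2\in[a_3,a_4]$. In particular $\mu_1<\mu_2$, both are analytic on $M$, and $z_c$ has no zeros. Write
\[
Q(\mu)=(\mu-b)(\mu-c),\qquad P(\mu)=Q(\mu)\det(\mu-J)=\prod_{k=1}^5(\mu-a_k).
\]

Choose, locally, unit eigenvectors $\bx_1,\bx_2$ in $\bn^\perp$ with $\bx_1\times\bx_2=\bn$. Write $J\bx_i=\mu_i\bx_i+\gamma_i\bn$ and $Z_i=Z(A\bx_i)$. Computing characteristic polynomials in this basis, and using (\ref{G}), we find
\[
\det(\mu_i-J)=(-1)^{i-1}(\mu_2-\mu_1)\gamma_i^2,\qquad Q(\mu_i)=(-1)^{i-1}(\mu_2-\mu_1)Z_i^2 .
\]
As $\varpi=J(Z_1\bx_2-Z_2\bx_1)$, we have $\bn'=\bn\times\varpi=-Z_1\mu_2\bx_1-Z_2\mu_1\bx_2$. Therefore $\mu_i'=-2\gamma_i\ip{\bn'}{\bx_i}=2\mu_{3-i}\gamma_iZ_i$, and so
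\begin{equation}\label{sep}
(\mu_i')^2=4\mu_{3-i}^2\,P(\mu_i)/(\mu_2-\mu_1)^2 .
\end{equation}

For $1\le k\le4$, let $F_k$ be the function among $\bn_1,\bn_2,\bn_3,z_b$ whose square in (\ref{squares}) is a multiple of $\chi(a_k)$. With suitable nonzero constants $C_k$, the equations
\begin{align*}
F_1&=C_1\sqrt{\mu_2-a_1}\,\cos\varphi_1,& F_2&=C_2\sqrt{\mu_2-a_2}\,\sin\varphi_1,\\
F_4&=C_4\sqrt{a_4-\mu_1}\,\cos\varphi_2,& F_3&=C_3\sqrt{a_3-\mu_1}\,\sin\varphi_2
\end{align*}
define an analytic map $\varphi:M\to\T^2:=(\R/2\pi\Z)^2$ such that
\[
\mu_1=a_2-(a_2-a_1)\sin^2\varphi_1,\qquad \mu_2=a_3+(a_4-a_3)\sin^2\varphi_2 .
\]

\begin{lemma}
The map $\varphi$ is a diffeomorphism, and $\varphi_1'$, $\varphi_2'$ have no zeros.
\end{lemma}
\begin{proof}
The sign of $z_c$ is constant on $M$, so $\varphi$ determines $\bn$, $z_b$ and $z_c$ analytically. Since $\mu_1\ne\mu_2$, the equations (\ref{Jef}) then determine $(\be,\bff)$ up to a common sign, locally in an analytic way. Hence $\varphi$ is a covering of degree at most two.

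By (\ref{sep}) we have, first on a dense set and then everywhere,
\[
(\varphi_i')^2=\mu_{3-i}^2P_i(\mu_i)/(\mu_2-\mu_1)^2>0 ,
\]
where $P_1=P/((\mu-a_1)(a_2-\mu))$ and $P_2=P/((\mu-a_3)(a_4-\mu))$ up to sign, the sign being such that $P_i(\mu_i)>0$. The substitution $(\be,\bff)\mapsto(-\be,-\bff)$ preserves $\bn,z_b,z_c$ and reverses $\varpi$. It therefore changes the sign of $\varphi_1'$ and cannot preserve the connected set $M$. So the degree is one.
\end{proof}

We choose the signs of $C_2,C_3$ so that $\varphi_i'>0$, and define $y_i$ by $d\mu_i/y_i=2\,d\varphi_i/\sqrt{P_i(\mu_i)}$. Then
\begin{equation}\label{sep2}
y_i^2=P(\mu_i),\qquad \mu_i'=2\mu_{3-i}\,y_i/(\mu_2-\mu_1).
\end{equation}

We also need $g$ in these coordinates. By (\ref{varpi}), $\be'=bz_c\bn-g\bff$ and $\bff'=cz_b\bn+g\be$. Differentiating (\ref{Jef}) we get $z_c'=-b\ip{J\be}{\bn}-gz_b$ and $z_b'=-c\ip{J\bff}{\bn}+gz_c$. Hence
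\begin{equation}\label{g1}
c\,z_bz_c'-b\,z_cz_b'=g\,(bc-cz_b^2-bz_c^2)=g\,\mu_1\mu_2 .
\end{equation}
The logarithmic derivatives of (\ref{squares}), combined with (\ref{sep2}), now give
\begin{equation}\label{g2}
g=\frac{(c-b)\,z_bz_c}{\mu_2-\mu_1}\left(\frac{y_1}{Q(\mu_1)}+\frac{y_2}{Q(\mu_2)}\right).
\end{equation}

\subsection{Linearization}
Let $\Sigma_m=(a_m,a_{m+1})$ for $0\le m\le5$, where $a_0=-\infty$ and $a_6=\infty$. For $\lambda<a_1$ put
\[
h_0(\lambda)=\int_\lambda^{a_1}\frac{(\mu-\lambda)\,d\mu}{\sqrt{|P(\mu)|}},\qquad
h_m(\lambda)=\int_{\Sigma_m}\frac{(\mu-\lambda)\,d\mu}{\sqrt{|P(\mu)|}}\quad(1\le m\le5).
\]
These are positive smooth functions of $\lambda$. The three invariants of the torus are
\begin{equation}\label{inv}
\alpha:=\frac{h_1(0)}{h_3(0)},\qquad \sigma:=\frac\pi2\,\frac{h_0(0)+h_4(0)}{h_3(0)},\qquad
k^*:=\begin{cases}(1,0)&\text{if }b<J_2,\\(0,1)&\text{if }b>J_2.\end{cases}
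\end{equation}
All congruences between integer vectors will be modulo $2\Z^2$.

For $k\in\R^2$ there is a unique real polynomial $L_k$ of degree at most one with
\[
\int_{\Sigma_1}L_k\,d\mu/\sqrt P=\pi k_1/2,\qquad \int_{\Sigma_3}L_k\,d\mu/\sqrt P=\pi k_2/2,
\]
because a nonzero polynomial of this kind cannot change sign in both intervals. Define $\theta=(\theta_1,\theta_2)$ by
\begin{equation}\label{theta}
\ip k\theta=\int_0^{\varphi_1}L_k(\mu_1)\frac{d\mu_1}{y_1}-\int_0^{\varphi_2}L_k(\mu_2)\frac{d\mu_2}{y_2}.
\end{equation}
Then $\theta$ is an odd function of $\varphi$. Adding $\pi$ to $\varphi_1$ or to $\varphi_2$ adds $(\pi,0)$ or $(0,-\pi)$ to $\theta$, respectively. Moreover
\begin{equation}\label{area}
d\theta_1\wedge d\theta_2=\text{const}\cdot(\mu_2-\mu_1)\,\frac{d\mu_1}{y_1}\wedge\frac{d\mu_2}{y_2}\ne0 .
\end{equation}
Thus $\theta$ is an analytic diffeomorphism from $M$ onto $\T^2$. By (\ref{sep2}), $\ip k{\theta'}=2L_k(0)$, which vanishes exactly when $k_1=\alpha k_2$. Finally, $z_b$ equals $F_2$ if $b<J_2$ and $F_3$ if $b>J_2$, and the symmetries of $g$ can be read off from (\ref{g1}). With Fourier expansions written as $F=\sum\hat F(k)e^{i\ip k\theta}$, we have proved:

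\begin{proposition}\label{lin}
On $M$ we have $\theta'=\nu=\nu_1(1,-\alpha)$, with a constant $\nu_1\ne0$. The functions $z_c$ and $g$ are even in $\theta$, and $z_b$ is odd. We have $\hat z_c(k)=0$ unless $k\equiv0$, and $\hat z_b(k)=\hat g(k)=0$ unless $k\equiv k^*$.
\end{proposition}

\subsection{Duistermaat and Others}
The first assertion of Proposition \ref{lin} is \cite[Corollary 8.4]{D}. We have rederived it because we need this particular normalization. Chaplygin and Duistermaat use elliptic coordinates of $u$, after making the moment horizontal. Our $\mu_i$ are Neumann's classical coordinates of $\bn$. They are suggested by the relation with a Hamiltonian system on the Euclidean Lie algebra, cf.\ \cite[Subsection 9.3]{D} and \cite{BM}.

\section{The Fourier Coefficients}\label{s3}

\subsection{A Polygon with a Slit}
Fix $\lambda<a_1$ and write $h_m=h_m(\lambda)$. On the closed upper half-plane, let $\sqrt{a-\mu}$ be the branch which is positive for real $\mu<a$. Put
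\[
Y(\mu)=\prod_{k=1}^5\sqrt{a_k-\mu},\qquad W(\mu)=h_2+\int_{a_1}^\mu\frac{(\mu-\lambda)\,d\mu}{Y(\mu)} .
\]
On $\Sigma_m$ we have $Y=(-i)^m\sqrt{|P|}$. The function $W$ is real on $\Sigma_0$ and continuous at infinity. Following it along the real axis, we find that
\begin{equation}\label{h135}
h_3=h_1+h_5,
\end{equation}
and that the points $-\infty,\lambda,a_1,\dots,a_5,\infty$ are mapped to the successive vertices
\[
h_4,\quad x_*,\quad h_2,\quad h_2+ih_1,\quad ih_1,\quad -ih_5,\quad h_4-ih_5,\quad h_4
\]
of a closed polygon. Here $x_*=h_2-h_0$, and $x_*<\min(h_2,h_4)$ because $W$ has its minimum on $\Sigma_0$ at $\lambda$.

As a chain, the polygon is the sum of the boundaries of the rectangles
\[
R_+=(0,h_2)\times(0,h_1),\qquad R_-=(0,h_4)\times(-h_5,0).
\]
By the argument principle, $W$ takes each value in $R_+\cup R_-$ once in the upper half-plane, and it takes no value with negative real part. Near $\lambda$ we have
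\begin{equation}\label{saddle}
W(\mu)-x_*=(\mu-\lambda)^2\,\bigl(1+O(\mu-\lambda)\bigr)/(2Y(\lambda)),
\end{equation}
so that $W$ takes values to the left of $x_*$. Hence $x_*>0$. Each $x\in(0,x_*)$ therefore has a single preimage $\mu(x)$ in the open upper half-plane. These preimages form an arc from a point $\mu_*\in\Sigma_3$ to $\lambda$. The arc and the segment $[\lambda,\mu_*]$ together bound $W^{-1}(R_+)$.

For $F=z_c,\ z_b,\ g$ we put, respectively,
\[
\phi_F=\sqrt{c-\mu},\qquad \sqrt{b-\mu},\qquad \sqrt{b-\mu}\,\sqrt{c-\mu},
\]
and we define
\[
\Phi_F(x)=-\im\frac{\phi_F(\mu(x))}{\mu(x)-\lambda},\qquad 0<x<x_* .
\]

\begin{lemma}\label{weight}
We have $\Phi_F>0$. Uniformly for $\lambda$ near $0$, the function $\Phi_F$ is comparable to $(x_*-x)^{-1/2}$ near $x_*$, and bounded away from $x_*$.
\end{lemma}
\begin{proof}
Let $\im\mu>0$, and let $\psi\in(0,\pi)$ be the argument of $\mu-\lambda$. For $a>\lambda$ the argument of $\sqrt{a-\mu}$ lies strictly between $-(\pi-\psi)/2$ and $0$. As $\phi_F$ has at most two such factors, the argument of $\phi_F/(\mu-\lambda)$ lies in $(-\pi,0)$. This proves positivity.

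By (\ref{saddle}), $\mu(x)-\lambda\sim i\,(2Y(\lambda)(x_*-x))^{1/2}$ as $x\uparrow x_*$, and $\phi_F(\lambda)>0$. This gives the behaviour near $x_*$. The rest follows from the continuity of $\mu(x)$ in $(x,\lambda)$ up to $x=0$.
\end{proof}

\subsection{The Formula}
\begin{proposition}\label{four}
There are nonzero real constants $C_c,C_b,C_g$, depending only on $M$, with the following property. Let $k\in\Z^2$ and $L_k=\kappa\,(\mu-\lambda)$, where $\kappa>0$ and $\lambda<a_1$. Then
\begin{align*}
\hat z_c(k)&=C_c\int_0^{x_*}\Phi_{z_c}(x)\,\frac{\sinh\kappa x}{\sinh\kappa h_2\,\cosh\kappa h_4}\,dx&&\text{if }k\equiv0,\\
\hat z_b(k)&=i\,C_b\int_0^{x_*}\Phi_{z_b}(x)\,\frac{\cosh\kappa x}{\cosh\kappa h_2\,\sinh\kappa h_4}\,dx&&\text{if }k\equiv k^*,\\
\hat g(k)&=C_g\int_0^{x_*}\Phi_{g}(x)\,\frac{\cosh\kappa x}{\cosh\kappa h_2\,\cosh\kappa h_4}\,dx&&\text{if }k\equiv k^*.
\end{align*}
\end{proposition}
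\begin{proof}
Below, ``const'' denotes a nonzero complex number which depends only on $M$ and $F$.

{\em Step 1: factorization.} Put $\eta=\phi_F\,d\mu/Y$. Put $\widetilde\eta=\mu\,\eta$ if $F=z_c$ or $z_b$, and $\widetilde\eta=d\mu/\phi_g$ if $F=g$. On the square $-\pi/2<\varphi_1<0<\varphi_2<\pi/2$ we have $y_1=iY(\mu_1)$ and $y_2=-iY(\mu_2)$. There (\ref{squares}), (\ref{g2}) and (\ref{area}) give
\[
F\,d\theta_1\wedge d\theta_2=\text{const}\cdot\bigl(\eta(\mu_1)\wedge\widetilde\eta(\mu_2)-\widetilde\eta(\mu_1)\wedge\eta(\mu_2)\bigr).
\]
Since $\kappa h_1=\pi k_1/2$ and $\kappa h_3=\pi k_2/2$, equation (\ref{theta}) gives on the same square
\[
e^{-i\ip k\theta}=(-1)^{k_1}\,e^{\kappa h_2}\,e^{-\kappa W(\mu_1)}\,e^{-\kappa W(\mu_2)} .
\]
The sign $(-1)^{k_1}$ is constant on the parity class. Both identities extend analytically in $\varphi_1$ and $\varphi_2$.

{\em Step 2: reality.} On $\Sigma_0,\Sigma_2,\Sigma_4$ the functions $e^{\pm\kappa W}$ take their values in $\R$, $i^{k_1}\R$, $i^{k_1-k_2}\R$, respectively, and $Y$ is real. The parity condition on $k$ says exactly that $\phi_F$ takes its values in the same three lines. Hence the forms $\eta\,e^{\pm\kappa W}$ and $\widetilde\eta\,e^{\pm\kappa W}$ are real on $\Sigma_0\cup\Sigma_2\cup\Sigma_4$.

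Each of these forms is holomorphic in the local parameter $\sqrt{a_k-\mu}$ at $a_k$. By Schwarz reflection, its continuation along the $\varphi_1$-circle is alternately the form itself and its complex conjugate, while $\mu_1$ runs back and forth over $\Sigma_1$. Its integral over the circle is therefore $4i$ times the imaginary part of its integral over $\Sigma_1$. The same holds for $\varphi_2$ and $\Sigma_3$.

For $m=1,3,5$ the real part of $W$ is constant on $\Sigma_m$, equal to $X_m=h_2,\,0,\,h_4$. Put
\[
\cI_m=\int_{\Sigma_m}\im\bigl(\eta\,e^{i\kappa\im W}\bigr).
\]
Then
\[
\int_{\Sigma_m}\im(\eta\,e^{\kappa W})=e^{\kappa X_m}\cI_m,\qquad
\int_{\Sigma_m}\im(\eta\,e^{-\kappa W})=\iota_m\,e^{-\kappa X_m}\cI_m,
\]
where $\iota_m=1$ if $\eta$ is imaginary on $\Sigma_m$, and $\iota_m=-1$ if it is real. We have $\iota_1=1$, and
\[
(\iota_3,\iota_5)=(1,-1),\ (-1,-1),\ (-1,1)\qquad\text{for}\qquad F=z_c,\ z_b,\ g .
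\]
Define $\widetilde\cI_m$ in the same way from $\widetilde\eta$. In all three cases the corresponding signs are $-\iota_5\iota_m$. The integral $\widetilde\cI_5$ converges because $\widetilde\eta$ is real on $\Sigma_5$, where $\im W=O(\mu^{-1/2})$. Step 1 now yields
\begin{equation}\label{det}
\hat F(k)=\text{const}\cdot\bigl(\cI_1\widetilde\cI_3-\widetilde\cI_1\cI_3\bigr).
\end{equation}

{\em Step 3: the half-plane.} At infinity $\eta=O(|\mu|^{-3/2})\,d\mu$, whereas $\widetilde\eta=(\pm\mu^{-1}+O(\mu^{-2}))\,d\mu$. Apply Cauchy's theorem on large half-discs to the four forms of Step 2, and take imaginary parts. The intervals $\Sigma_0,\Sigma_2,\Sigma_4$ drop out. With $\varrho=\mp\pi$ we obtain
\begin{align*}
e^{\kappa h_2}\cI_1+\cI_3+e^{\kappa h_4}\cI_5&=0,\\
e^{-\kappa h_2}\cI_1+\iota_3\cI_3+\iota_5e^{-\kappa h_4}\cI_5&=0,\\
e^{\kappa h_2}\widetilde\cI_1+\widetilde\cI_3+e^{\kappa h_4}\widetilde\cI_5&=\varrho\,e^{\kappa h_4},\\
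e^{-\kappa h_2}\widetilde\cI_1+\iota_3\widetilde\cI_3+\iota_5e^{-\kappa h_4}\widetilde\cI_5&=-\iota_5\,\varrho\,e^{-\kappa h_4}.
\end{align*}
Elimination of $\cI_5$ and $\widetilde\cI_5$ gives ${\cal A}\cI_1+{\cal B}\cI_3=0$ and ${\cal A}\widetilde\cI_1+{\cal B}\widetilde\cI_3=2\varrho$, where
\[
{\cal A}=e^{\kappa(h_2-h_4)}-\iota_5e^{\kappa(h_4-h_2)},\qquad {\cal B}=e^{-\kappa h_4}-\iota_3\iota_5e^{\kappa h_4}.
\]
The determinant in (\ref{det}) is therefore equal to $2\varrho\,\cI_1/{\cal B}$, and
\begin{equation}\label{I1}
\hat F(k)=\text{const}\cdot\cI_1/\bigl(e^{\kappa h_4}-\iota_3\iota_5e^{-\kappa h_4}\bigr).
\end{equation}

{\em Step 4: the upper rectangle.} Apply Cauchy's theorem to $\eta\,e^{\pm\kappa W}$ on $W^{-1}(R_+)$. On the arc $\mu(x)$ we have $\eta=\phi_F\,dx/(\mu-\lambda)$. If $\cI_*$ denotes the part of $\cI_3$ which comes from $(a_3,\mu_*)$, then the imaginary parts are
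\[
e^{\kappa h_2}\cI_1+\cI_*=\int_0^{x_*}\Phi_F\,e^{\kappa x}dx,\qquad
e^{-\kappa h_2}\cI_1+\iota_3\cI_*=\int_0^{x_*}\Phi_F\,e^{-\kappa x}dx .
\]
Eliminate $\cI_*$ and substitute $\cI_1$ in (\ref{I1}). This gives the three formulas with complex constants. The constants are real or imaginary, as stated, because $z_c$ and $g$ are even and $z_b$ is odd.
\end{proof}

\subsection{Duistermaat and Others}
Duistermaat expressed the transverse velocity as a quotient of theta functions. At the end of \cite[Subsection 11.5]{D} he asked whether this can be used to decide if it has a bounded primitive. Proposition \ref{four} supplies the information which is needed. Step 3 is a genus two version of the classical residue computation of the Fourier series of elliptic functions \cite[\S22.6]{WW}. The idea of getting positivity from an exact path of steepest descent is familiar from Bessel functions \cite[\S8.5]{Wa}. We have not found the formulas themselves in the literature.

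\section{The Resonant Tori}\label{s4}

\subsection{Periods and Secular Terms}
Let $\alpha=l/q$ in lowest terms, with $q>0$, and put $k=(l,q)$. All orbits on $M$ are closed, with the same period $s_0$ in the time $s$. They are the level curves of $\psi=\ip k\theta\in\R/2\pi\Z$. The $s$-average of a function $F$ over such an orbit is
\[
\bar F(\psi)=\sum_{m\in\Z}\hat F(mk)\,e^{im\psi}.
\]
For $m>0$ we have $L_{mk}=m\kappa\mu$ with $\kappa=\pi q/(2h_3(0))$. So Proposition \ref{four} applies to all these coefficients, with $\lambda=0$.

\begin{lemma}\label{max}
Suppose that the analytic function $\sum_{m\ge1}f_m\sin m\psi$ is positive on $(0,\pi)$, and let $0<x<B$. Then it remains positive on $(0,\pi)$ if $f_m$ is multiplied by $\cosh mx/\cosh mB$, or by $\sinh mx/\sinh mB$.
\end{lemma}
\begin{proof}
The new series are harmonic functions of $(\psi,x)$ on $(0,\pi)\times(-B,B)$ and $(0,\pi)\times(0,B)$, respectively. Their boundary values are nonnegative and not identically zero.
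\end{proof}

\begin{theorem}\label{res}
Let $\alpha=l/q$ be rational.
\begin{itemize}
\item[{\em a)}] The period of the closed orbits in the physical time is a nonconstant function of $\psi$. Hence the rotational motion on $M$ is not topologically conjugate to a linear flow.
\item[{\em b)}] If $(l,q)\not\equiv k^*$, then $\widetilde p(t)$ is periodic for every orbit on $M$.
\item[{\em c)}] If $(l,q)\equiv k^*$, then $\ip{p(t)}{H}$ has a nonzero secular term, except on exactly two orbits, namely $\psi=\pm\pi/2$. If $j_3\ne0$, then $\ip{\widetilde p(t)}{N}$ has a nonzero secular term, except on exactly the two orbits $\psi=0,\pi$. In that case $\widetilde p(t)$ is unbounded for every orbit on $M$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{quad}, during one period $t$ and $\widetilde p$ increase by
\[
s_0\,(\bar z_c\cos\vartheta+\bar z_b\sin\vartheta)/j_h\qquad\text{and}\qquad
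r\,s_0\,\bigl(\bar g\,H-(c-b)\sin\vartheta\;\bar z_b\,N\bigr).
\]
If $k\not\equiv k^*$, then no multiple of $k$ is congruent to $k^*$. So $\bar g=\bar z_b=0$, which proves b).

Put $B=\kappa h_4(0)$. By \cite[\S22.6]{WW}, the series
\[
\sum_{m>0\text{ odd}}\frac{\sin m\psi}{\sinh mB},\qquad
\sum_{m>0\text{ odd}}\frac{\cos m\psi}{\cosh mB},\qquad
\frac12+\sum_{m>0\text{ even}}\frac{\cos m\psi}{\cosh mB}
\]
are positive multiples of Jacobi's functions sn, cn, dn of $2K\psi/\pi$, with nome $e^{-2B}$. The first is positive on $(0,\pi)$ and the second on $(-\pi/2,\pi/2)$. The third has a negative derivative on $(0,\pi/2)$.

According to Proposition \ref{four}, the function $\bar z_c$ is obtained from the third series, up to a nonzero factor and an additive constant, by applying a multiplier of Lemma \ref{max} and integrating over $x$ against a positive weight. If $k\equiv k^*$, then $\bar z_b$ and $\bar g$ are obtained in the same way from the first and the second series, without an additive constant. We apply Lemma \ref{max} to the first series in the variable $\psi$, to the second in the variable $\psi+\pi/2$, and to the derivative of the third in the variable $2\psi$.

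It follows that $\bar z_c$ is strictly monotonic on $(0,\pi/2)$. Since $\bar z_c$ is even and $\bar z_b$ is odd, this proves a). It also follows, for $k\equiv k^*$, that $\bar z_b$ has no zeros in $(0,\pi)$ and $\bar g$ has none in $(-\pi/2,\pi/2)$. Both vanish at the end points of these intervals and change sign under $\psi\mapsto\psi+\pi$. This proves c).
\end{proof}

\subsection{Duistermaat and Others}
Theorem \ref{res} answers the first half of \cite[Question 8.8]{D}. Kilin \cite{Ki} studied the trajectories of the point of contact qualitatively and numerically. Borisov, Kilin and Mamaev \cite{BKM} applied the approach of Bohl and Weyl and obtained conditions for boundedness and unboundedness. This is the closest earlier work on the point of contact. We have not had its full text at hand, and we claim no priority for the mean velocity, for the possibility of drift at a resonance, or for the role of symmetry. As far as we recall, unequal periods on resonant tori were observed numerically in \cite{BBM}, as an obstruction to a Hamiltonian form in the physical time. What Theorem \ref{res} adds is a proof for every resonance, with the exact list of exceptional orbits.

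\section{Small Denominators}\label{s5}

\subsection{Reduction to a Lacunary Series}
Let $\alpha$ be irrational, with convergents $l_n/q_n$. Put $k^n=(l_n,q_n)$ and $\delta_n=\ip{k^n}{\nu}$. Then $|\delta_n|\asymp1/q_{n+1}$, where $\asymp$ means equality up to a factor which is bounded above and below. Define
\begin{align}
\xi_n&=\begin{cases}q_{n+1}\,q_n^{-1/2}\,e^{-\sigma q_n}&\text{if }k^n\equiv k^*,\\0&\text{otherwise,}\end{cases}\label{xi}\\
\tau_n&=\begin{cases}q_{n+1}\,q_n^{-1/2}\,e^{-\sigma q_n}&\text{if }k^n\equiv k^*\text{ and }j_3\ne0,\\ q_{n+1}\,q_n^{-1/2}\,e^{-2\sigma q_n}&\text{otherwise.}\end{cases}\label{tau}
\end{align}
We treat three cases at once: $F=z-\hat z(0)$ with $d_n=\tau_n$, and $F=g$ or $F=(g,z_b)$ with $d_n=\xi_n$. In each case $F$ has mean zero and takes its values in $\R^D$, with $D=1$ or $2$. If $d_n\ne0$, let $m_n\in\{1,2\}$ be the coefficient of $-\sigma q_n$ in the exponent of $d_n$. Put
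\[
S(s,\theta)=\int_0^sF(\theta+s'\nu)\,ds',\qquad \hat U(k)=\frac{\hat F(k)}{i\ip k\nu}\quad(k\ne0).
\]
We say that $U$ is a {\em primitive} of $F$ if $S(s,\theta)=U(\theta+s\nu)-U(\theta)$. The Fourier coefficients of an integrable primitive are the $\hat U(k)$.

\begin{lemma}\label{size}
Let $n$ be large. If $d_n=0$, then $\hat U(mk^n)=0$ for all $m>0$. Otherwise $\hat U(mk^n)=0$ for $0<m<m_n$, each component of $\hat U(m_nk^n)$ has modulus $\asymp d_n$, and
\[
|\hat U(mk^n)|\le C\,d_n\,e^{-(m-m_n)\sigma q_n/2}\qquad(m>m_n).
\]
\end{lemma}
\begin{proof}
The vanishing follows from Proposition \ref{lin}. The polynomial $L_k$ is linear in $k$, and $k^n=q_n(\alpha,1)+O(1/q_{n+1})$. Hence $L_{k^n}=\kappa_n(\mu-\lambda_n)$, with
\[
\kappa_n=\pi q_n/(2h_3(0))+O(1/q_{n+1}),\qquad \lambda_n=O(1/(q_nq_{n+1})).
\]
By Lemma \ref{weight} and $h_2-x_*=h_0$, each integral in Proposition \ref{four} is $\asymp\kappa^{-1/2}e^{-\kappa(h_0+h_4)}$, uniformly for $\kappa\ge1$ and $\lambda$ near $0$. We use this with $\kappa=m\kappa_n$, and note that
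\[
\kappa_n\,(h_0+h_4)(\lambda_n)=\sigma q_n+O(1/q_{n+1}).
\]
It remains to divide by $m|\delta_n|$. There is no cancellation in $z=z_c\cos\vartheta+z_b\sin\vartheta$, because the two terms have disjoint spectra.
\end{proof}

Let $\cN$ be the set of those $n\ge n_0$ for which $d_n\ge e^{-\sigma q_n/2}$, where $n_0$ is large. For $n\in\cN$ we have
\begin{equation}\label{lac}
q_{n+1}\ge e^{\sigma q_n/2}.
\end{equation}
If $k$ is not a multiple of any $k^n$, then $|\ip k\nu|\ge\text{const}/|k|$ by Legendre's theorem on continued fractions. If $k$ is a multiple of $k^n$ with $n\notin\cN$, we use Lemma \ref{size}, or the analyticity of $F$ when $n<n_0$. In all these cases $\hat U(k)$ is exponentially small in $|k|$, so these coefficients define an analytic function $U_0$. Consequently
\begin{equation}\label{dec}
S(s,\theta)=U_0(\theta+s\nu)-U_0(\theta)+\sum_{n\in\cN}\bigl(U_n(\psi_n+s\delta_n)-U_n(\psi_n)\bigr),\qquad\psi_n=\ip{k^n}{\theta},
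\end{equation}
where $U_n(\psi)=\sum_{m\ne0}\hat U(mk^n)e^{im\psi}$. Let $V_n$ be the part of $U_n$ with $m=\pm m_n$. Its components have amplitudes $\asymp d_n$, and
\begin{equation}\label{rem}
\|U_n-V_n\|_{C^1}\le C\,d_n\,e^{-\sigma q_n/2}.
\end{equation}

\begin{proposition}\label{cob}
\begin{itemize}
\item[{\em a)}] $F$ has a primitive in $L^2$ if and only if $\sum d_n^2<\infty$. It has one of class $C^\ell$, where $\ell\ge0$ is an integer, if and only if $\sum q_n^\ell d_n<\infty$. It has an analytic one if and only if $\limsup q_n^{-1}\log d_n<0$.
\item[{\em b)}] If $\sum d_n=\infty$, then $S(s,\theta)$, $s\ge0$, is unbounded for every $\theta$.
\item[{\em c)}] For every $\theta$,
\[
\limsup_{s\to\infty}\frac{\log(1+|S(s,\theta)|)}{\log s}=\gamma:=\max\Bigl(0,\ \limsup_{n\to\infty}\frac{\log d_n}{\log q_{n+1}}\Bigr).
\]
\end{itemize}
\end{proposition}
\begin{proof}
a) Every condition in a), whether on $F$ or on $d_n$, implies that $d_n$ is bounded. Then $\sum(U_n-V_n)(\psi_n)$ is analytic by Lemma \ref{size}, so only $\sum V_n(\psi_n)$ matters. The statements on $L^2$ and on analyticity follow, as does the sufficiency for $C^\ell$. For the necessity we differentiate $\ell$ times with respect to $\theta_2$ and put $\theta_1=0$. The result is a continuous function with the frequencies $\pm m_nq_n$, which are lacunary by (\ref{lac}). By Sidon's theorem \cite[Ch.~VI, \S6]{Z}, a bounded function with a lacunary Fourier series has absolutely summable coefficients.

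b) The theorem of Gottschalk and Hedlund \cite{GH} says that, for a minimal flow on a compact metric space, a continuous function whose integrals along one forward orbit are bounded has a continuous primitive. Now use a) with $\ell=0$.

c) Trivially $|S|\le Cs$. If $\gamma<\gamma'\le1$, then the $n$-th term in (\ref{dec}) is at most
\[
Cd_n\min(1,\,s/q_{n+1})\le Cs^{\gamma'}d_n\,q_{n+1}^{-\gamma'},
\]
and $\sum_{\cN}d_nq_{n+1}^{-\gamma'}<\infty$. This proves the upper bound.

For the lower bound, fix $n\in\cN$ and let $s$ run from $0$ to $2\pi/|\delta_n|\asymp q_{n+1}$. The $n$-th term reaches a size $\asymp d_n$. The earlier terms add up to $O(\sum_{i<n}q_{i+1})=O(q_n)$, which is $O(\log q_{n+1})$. The later ones add up to $O(q_{n+1}\sum_{i>n}e^{-\sigma q_i})=O(1)$. If $\gamma>0$, it suffices to let $n$ run through a sequence along which $\gamma$ is attained.
\end{proof}

\subsection{A Gaussian Limit}
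\begin{proposition}\label{gauss}
Suppose that $\sum d_n^2=\infty$. Then there are times $s^i$, with $s^i\nu\to0$ in $\T^2$, and a positive definite quadratic form $\Gamma$ on $\R^D$, such that for every $\eta\in\R^D$
\[
e^{i\ip{\eta}{S(s^i,\cdot)}}\to e^{-\Gamma(\eta)/2}\qquad\text{weakly in }L^2(\T^2).
\]
\end{proposition}
\begin{proof}
Choose numbers $\varepsilon_n$, $n\in\cN$, with $e^{-\sigma q_n/2}\le\varepsilon_n\le d_n$, $\varepsilon_n\to0$ and $\sum\varepsilon_n^2=\infty$. Let $s_n$ be the largest integer multiple of $2\pi q_n/|\nu_1|$ for which $s_n|\delta_n|\le\varepsilon_n/d_n$. Because $\varepsilon_n/d_n$ is much larger than $q_n/q_{n+1}$, we have
\[
s_n|\delta_n|\asymp\varepsilon_n/d_n\le1,\qquad s_n\le Cq_{n+1},\qquad
\operatorname{dist}(s_n\nu,\,0)\le s_n|\delta_n|/q_n\le1/q_n .
\]
Thus $\widetilde V_n(\psi):=V_n(\psi+s_n\delta_n)-V_n(\psi)$ is a single harmonic of order $m_n$, whose components have amplitudes $\asymp\varepsilon_n$.

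We estimate the other contributions to (\ref{dec}) at $s=s_n$. That of $U_0$ is $O(1/q_n)$. That of $U_n-V_n$ is $O(e^{-\sigma q_n/2})$, by (\ref{rem}). The terms with index $i>n$ give $O(q_{n+1}e^{-\sigma q_{n+1}})$ in total. A term with index $i<n$ is $O(q_id_i/q_n)$, and the sum of this bound over all $n>i$ is $O(q_ie^{-\sigma q_i})$. Hence
\[
\sum_{n\in\cN}\ \sup_\theta\,|S(s_n,\theta)-\widetilde V_n(\psi_n)|<\infty .
\]

Choose finite sets $\cN_i\subset\cN$ with $\min\cN_i\to\infty$ and $\sum_{\cN_i}\varepsilon_n^2\to1$, and put $s^i=\sum_{\cN_i}s_n$. Then $s^i\nu\to0$. The identity $S(s+s',\theta)=S(s,\theta)+S(s',\theta+s\nu)$ gives, uniformly in $\theta$,
\[
\ip\eta{S(s^i,\theta)}=\sum_{n\in\cN_i}f_n(\theta)+o(1),\qquad f_n=b_n\cos(m_n\psi_n+\text{const}).
\]
Here $b_n^2$ is a quadratic form in $\eta$, and $b_n^2\asymp\varepsilon_n^2|\eta|^2$. For $D=2$ this uses that $\hat g$ is real and $\hat z_b$ is imaginary, so that the two components of $\widetilde V_n$ differ in phase by $\pi/2$. After passing to a subsequence, $\frac12\sum_{\cN_i}b_n^2$ converges to a positive definite form $\Gamma(\eta)$.

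Finally,
\[
\exp\Bigl(i\sum f_n\Bigr)=\prod(1+if_n)\cdot\exp\Bigl(-\tfrac12\sum f_n^2+o(1)\Bigr).
\]
The sum $\sum f_n^2$ is uniformly bounded, and it tends to $\Gamma(\eta)$ in $L^2$ because $\sum b_n^4\to0$. The product is uniformly bounded. By (\ref{lac}) it has mean $1$, and its other frequencies tend to infinity. It therefore tends weakly to $1$.
\end{proof}

\subsection{Duistermaat and Others}
The reduction to a lacunary series, and the use of sums of return times with the central limit argument of Salem and Zygmund, follow Fayad and Windsor \cite{FW}. They prove a dichotomy for special flows under hypotheses on the decay of the Fourier coefficients of the roof function. For the sphere, Lemma \ref{size} takes the place of these hypotheses. We have given the argument in full because we need it with parity restrictions and for vector-valued $F$.

\section{The Nonresonant Tori}\label{s6}

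\subsection{The Point of Contact}
Let $V$ be the horizontal plane if $j_3\ne0$, and the line $\R H$ if $j_3=0$. By Lemma \ref{quad} we have $\widetilde p(t)\in V$. The motion, seen from the frame which moves with velocity $w$, is a flow on $M\times V$. It preserves the product of $z\,d\theta$ and Lebesgue measure.

\begin{theorem}\label{point}
Let $\alpha$ be irrational, and define $\xi_n$ by {\em(\ref{inv})} and {\em(\ref{xi})}.
\begin{itemize}
\item[{\em a)}] If $\sum\xi_n<\infty$, then there is a continuous $U:M\to V$ such that $\widetilde p(t)=U(A(t))-U(A(0))$ for every solution on $M$.
\item[{\em b)}] If $\sum\xi_n=\infty$, then $\ip{p(t)}{H}$, $t\ge0$, is unbounded for every solution on $M$.
\item[{\em c)}] If $\sum\xi_n^2<\infty$, then the formula in {\em a)} holds almost everywhere, with $U\in L^2$.
\item[{\em d)}] If $\sum\xi_n^2=\infty$, then the flow on $M\times V$ is ergodic. In particular, for almost every solution on $M$ the curve $\widetilde p(t)$, $t\in\R$, is dense in $V$.
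\item[{\em e)}] Let $\beta=\limsup q_n^{-1}\log q_{n+1}$, taken over the $n$ with $k^n\equiv k^*$, and let $\beta=0$ if there are only finitely many such $n$. Then for every solution on $M$
\[
\limsup_{t\to\infty}\frac{\log(1+|\widetilde p(t)|)}{\log t}=
\begin{cases}0&\text{if }\beta\le\sigma,\\1-\sigma/\beta&\text{if }\beta>\sigma.\end{cases}
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{quad}, $\widetilde p$ is the image of $S$ under a linear isomorphism $\R^D\to V$. Here $F=(g,z_b)$ if $j_3\ne0$, and $F=g$ if $j_3=0$. Moreover $t\asymp s$. So a), c) and e) follow from Proposition \ref{cob}, and b) follows from the same proposition with $F=g$.

For d) we may use the time $s$, because ergodicity depends only on the orbits and the measure class. Let $\Psi$ be a bounded measurable function on $\T^2\times\R^D$ with $\Psi(\theta+s\nu,\,y+S(s,\theta))=\Psi(\theta,y)$. We must show that $\Psi$ is constant. By convolution in $y$ we may assume that it is uniformly Lipschitz in $y$. For fixed $y$, and with $s^i$ as in Proposition \ref{gauss},
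\[
\int|\Psi(\theta,\,y-S(s^i,\theta))-\Psi(\theta,y)|\,d\theta=\int|\Psi(\theta+s^i\nu,\,y)-\Psi(\theta,y)|\,d\theta\to0 .
\]
By Proposition \ref{gauss}, the joint distribution of $(\theta,S(s^i,\theta))$ converges to the product of Haar measure and a nondegenerate Gaussian measure. The first marginal does not depend on $i$. By Lusin's theorem we may therefore pass to the limit in bounded integrands which are measurable in $\theta$ and uniformly Lipschitz in the second variable.

We conclude that $\Psi(\theta,y-y')=\Psi(\theta,y)$ for almost all $(\theta,y')$. So $\Psi$ does not depend on $y$, and it is constant because $\alpha$ is irrational. The density follows by applying ergodicity to the saturations of a countable basis of open sets.
\end{proof}

\subsection{The Physical Time}
\begin{theorem}\label{time}
Let $\alpha$ be irrational, and define $\tau_n$ by {\em(\ref{inv})} and {\em(\ref{tau})}. In the physical time, the rotational motion on $M$ is conjugate to a linear flow on $\T^2$
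\begin{itemize}
\item[{\em a)}] by an analytic diffeomorphism if and only if $\limsup q_n^{-1}\log\tau_n<0$;
\item[{\em b)}] by a $C^\ell$ diffeomorphism (a homeomorphism if $\ell=0$) if and only if $\sum q_n^\ell\tau_n<\infty$;
\item[{\em c)}] by a measure-preserving isomorphism if and only if $\sum\tau_n^2<\infty$.
\end{itemize}
If $\sum\tau_n^2=\infty$, then it has no nonconstant measurable eigenfunction.
\end{theorem}
\begin{proof}
Take $F=z-z_0$ with $z_0=\hat z(0)$. The physical time needed to go from $\theta$ to $\theta+s\nu$ is $t(s,\theta)=(z_0s+S(s,\theta))/j_h$.

If $U$ is a primitive of $F$, then $\theta\mapsto\theta+U(\theta)\,\nu/z_0$ carries the motion to the linear flow with velocity $j_h\nu/z_0$. This map sends each orbit bijectively onto itself, with derivative $z/z_0>0$ along the orbit. It is thus a homeomorphism if $U$ is continuous. If $U$ is $C^1$, its Jacobian determinant is $z/z_0$, so it is a diffeomorphism of the same class as $U$. If $U\in L^2$, it is an isomorphism of invariant sets of full measure, and the image of the invariant probability measure is Haar measure by unique ergodicity.

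Conversely, consider a topological conjugacy to a linear flow. After composition with an automorphism of $\T^2$ it has the form $\theta\mapsto\theta+f(\theta)$ with $f$ periodic. If $\nu^*$ is the velocity of the linear flow, then
\[
s\nu+f(\theta+s\nu)-f(\theta)=t(s,\theta)\,\nu^* .
\]
Averaging over $\theta$ gives $\nu^*=j_h\nu/z_0$. Hence $z_0f_1/\nu_1$ is a primitive of $F$, as regular as the conjugacy. Now a), b) and the sufficiency in c) follow from Proposition \ref{cob}.

Let $\sum\tau_n^2=\infty$, and let $\Psi$ be an eigenfunction with frequency $\eta$. By ergodicity we may assume that $|\Psi|=1$. We have $\Psi(\theta+s\nu)=e^{i\eta t(s,\theta)}\Psi(\theta)$. Since $s^i\nu\to0$, the modulus of the mean of $e^{i\eta S(s^i,\cdot)/j_h}$ tends to $1$. By Proposition \ref{gauss} this forces $\eta=0$, and then $\Psi$ is constant. This also proves the necessity in c).
\end{proof}

Let us call the full motion over $M$ {\em quasi-periodic} if the rotational motion is topologically conjugate to a linear flow in the physical time, and $\widetilde p(t)=U(A(t))-U(A(0))$ for a continuous function $U$ on $M$. Theorems \ref{res}, \ref{point} and \ref{time} combine to:

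\begin{corollary}
The full motion over $M$ is quasi-periodic if and only if $\alpha$ is irrational and $\sum(\xi_n+\tau_n)<\infty$.
\end{corollary}

\subsection{All Cases Occur}
\begin{proposition}
Fix the sphere and a nonvertical moment $j$, and let $T$ vary over the regular energies.
\begin{itemize}
\item[{\em a)}] Resonant tori of each of the three nonzero parity classes occur for a dense set of $T$.
\item[{\em b)}] Outside a set of $T$ of Hausdorff dimension zero, the full motion is quasi-periodic, with an analytic conjugacy and an analytic $U$.
\item[{\em c)}] For a residual set of $T$ we have $\sum\xi_n^2=\sum\tau_n^2=\infty$ and $\beta=\infty$.
\item[{\em d)}] For a dense set of $T$ we have $\sum\xi_n^2<\infty=\sum\xi_n$. The same holds for $\tau_n$.
\end{itemize}
\end{proposition}
\begin{proof}
On each of the two intervals of regular energies, $\alpha$ and $\sigma$ are analytic functions of $T$. By (\ref{h135}), $\alpha=1-h_5(0)/h_3(0)<1$. If $b\to J_2$, then $a_3-a_2\to0$, so that $h_3(0)\to\infty$ while $h_5(0)$ stays bounded. Thus $\alpha\to1$, and $\alpha$ is nonconstant on both intervals. Off a discrete set we may therefore use $\alpha$ as a local parameter, and $\sigma$ is a smooth function of it. This proves a).

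If $\alpha$ is irrational and not a Liouville number, then $\xi_n$ and $\tau_n$ decay exponentially in $q_n$. The Liouville numbers have Hausdorff dimension zero, which gives b). For c), take the residual set of $\alpha$ such that $0<|\alpha-l/q|<e^{-q^2}$ for infinitely many reduced fractions with $(l,q)\equiv k^*$.

For d), start with any initial segment of the continued fraction and continue it inductively. With partial quotients $1$ and $2$ we can reach an index $n=n_i$, as large as we wish, with $k^n\equiv k^*$. Choose the next partial quotient such that
\[
q_{n+1}\asymp i^{-1}q_n^{1/2}\exp\bigl(\sigma(l_n/q_n)\,q_n\bigr).
\]
For the limit $\alpha$ we have $q_n|\sigma(\alpha)-\sigma(l_n/q_n)|=O(1/q_{n+1})$. Hence $\xi_{n_i}\asymp1/i$, while the other $\xi_n$ are exponentially small. If $j_3\ne0$, the same $\alpha$ works for $\tau_n$. If $j_3=0$, we replace $\sigma$ by $2\sigma$.
\end{proof}

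\subsection{Duistermaat and Others}
Theorem \ref{point} answers the second half of \cite[Question 8.8]{D}. It replaces the convergence hypothesis of \cite[Corollary 8.7]{D} by an explicit necessary and sufficient condition. Linearization in the physical time for Diophantine $\alpha$ is Kolmogorov's theorem \cite{Ko}. Shklover \cite{Sh} showed that analytic reparametrizations of linear flows can be weakly mixing, and the alternative in Theorem \ref{time} c) is of the type found in \cite{FW}. The contribution here is the exact location of the thresholds, torus by torus. The deduction of ergodicity from a limit distribution along return times is a known technique for cocycles, cf.\ \cite{LPV}.

\section{A Vertical Moment}\label{s7}

\subsection{The Drift Never Vanishes}
Now let $j=j_3e_3\ne0$, on a regular level. By \cite[Subsection 5.3]{D}, $\omega$ is a constant multiple of $Ju$, and $b=\ip u{Ju}$ is constant. The vector $u(t)$ is a periodic solution of Euler's equations. It is shown in \cite[Proposition 5.3]{D} that $p(t)$ can have a secular term only if $\dot p$ is periodic with half the period of $u$, and that this happens for infinitely many energies.

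\begin{theorem}\label{vert}
If $\dot p$ is periodic with half the period of $u$, then its mean value is not zero.
\end{theorem}
\begin{proof}
Rescale the time so that $\omega=Ju$. Write the horizontal part of $A\omega$ as a complex number $\Omega$. Then $\dot p=-ir\Omega$ and $|\Omega|^2=E:=\|Ju\|^2-b^2$.

The components of $u$ are constant multiples of Jacobi's functions cn, sn, dn of an affine function of $t$. As the $J_i$ are distinct, $E$ is a nonconstant affine function of $\operatorname{sn}^2$. Hence $E$ is elliptic, with a real period $\Pi$ equal to half the period of $u$, an imaginary period $\Pi'$, and one double pole in each period rectangle. We have
\[
\im(\bar\Omega\,\dot\Omega)=\det(u,\omega,\dot\omega)=\ip{u\times Ju}{J(u\times Ju)}=bE-\det(J-b).
\]
The last equality follows by computing the trace of $J$ in the orthogonal basis $u$, $(J-b)u$, $u\times Ju$, and applying the Cayley--Hamilton identity to $J-b$. Therefore
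\[
\dot\Omega/\Omega=\dot E/(2E)+i\,\bigl(b-\det(J-b)/E\bigr).
\]

Since $A$ satisfies a linear differential equation with coefficients $\omega(t)$, the function $\Omega$ continues analytically along every path which avoids the poles of $u$. These are the poles of $E$. At each of them $\dot\Omega/\Omega$ has a simple pole with residue $-1$. So $\Omega$ is meromorphic on $\C$, with exactly one simple pole in each period rectangle. Because $\dot\Omega/\Omega$ is elliptic, $\Omega(t+\Pi')=C\,\Omega(t)$ for a constant $C$. By assumption $\Omega(t+\Pi)=\Omega(t)$. Integration around a period rectangle now gives
\[
(1-C)\int_0^\Pi\Omega\,dt=\pm2\pi i\operatorname{Res}\Omega\ne0 .
\]
\end{proof}

\subsection{Duistermaat and Others}
After \cite[Proposition 5.3]{D} it is conjectured that the mean velocity is nonzero for most of these energies. Theorem \ref{vert} shows that there are no exceptions. That the herpolhode is an elliptic function of the second kind goes back to Jacobi and Hermite, and the theorem could also be read off from their expansions. The vertical case is also studied in \cite{Ki}. For two equal moments of inertia, which we have excluded throughout, the regular levels are described in \cite[Proposition 6.1]{D}.

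\end{document}
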